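\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp laws of large numbers among random conductances]{Sharp laws of large numbers for Random Walks among Random Conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be the random walk among stationary ergodic conductances $\omega_e$ on $\Z^d$, $d\ge2$, and let $1\le p<2$. We prove that $X_n/n^{1/p}\to0$ almost surely if $\log^+\omega_e$ has a finite moment of order $(d-1)/(2-p)$, and that no moment of smaller order suffices. In fact it is enough that the moment be finite after the scales of $\omega_e$ are reordered by probability. For $p=1$ this proves the exponent $d-1$ predicted by Berger and Salvi and settles the critical case. We also find the optimal tail conditions for ballistic escape and for a non-zero limiting velocity, which turn out to differ, and we show that uniformly elliptic walks always have speed zero.
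\end{abstract}
\maketitle

\section{Introduction}
\subsection{Definitions and notations}
Fix $d\ge2$. We write $|x|$ for the $\ell^1$ norm, $B_R=\{x\in\Z^d:|x|\le R\}$, and $e_1,\dots,e_d$ for the standard basis. An \emph{environment} $\omega$ assigns a conductance $\omega_e\in(0,\infty)$ to each nearest neighbor edge $e$ of $\Z^d$. A law $P$ on environments, with expectation $E$, is called \emph{admissible} if
\begin{itemize}
\item it is stationary and ergodic under the translations of $\Z^d$, and
\item all conductances have the same law $\mu$, called the \emph{marginal} of $P$.
\end{itemize}
Put $\pi(x)=\sum_{y\sim x}\omega_{xy}$. Under the quenched law $P^\omega_z$, the walk $(X_n)$ starts at $z$ and jumps from $x$ to a neighbor $y$ with probability $\omega_{xy}/\pi(x)$. The annealed law is $\P=\int P_0^\omega\,P(d\omega)$. For background on this model see the survey \cite{Biskup}.

We call $I_k=[\e^k,\e^{k+1})$ the $k$-th \emph{level}. Let $q_1\ge q_2\ge\dots$ be the non-zero numbers among $\mu(I_0),\mu(I_1),\dots$ in non-increasing order, followed by zeros if there are finitely many. Finally, let
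\[
T(t)=P(\log\omega_e>t).
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Main question}
How fast can the walk escape, given only the marginal $\mu$? The closest earlier work is that of Berger and Salvi \cite{BS}, in dimension two. They proved that $X_n/n\to0$ if $\log\omega_e$ has a finite moment of some order larger than one. For each order smaller than one, they built environments with that moment finite in which $X_n/n$ has a non-zero limit, and others in which it has no limit. Order one was not covered. They predicted that the critical order in dimension $d$ is $d-1$, and asked whether there are such examples with uniformly elliptic transition probabilities. We know of no later improvement of their theorem.

We answer these questions, and we treat all polynomial rates between the diffusive and the ballistic one. Our main result is a law of large numbers of Marcinkiewicz--Zygmund type.

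\begin{theorem}\label{thm:main}
Let $1\le p<2$ and $\alpha=(d-1)/(2-p)$.
\begin{itemize}
\item[(i)] Let $P$ be admissible. If $E[(\log^+\omega_e)^\alpha]<\infty$, or more generally if
\begin{equation}\label{eq:cond}
\sum_{j\ge1}j^\alpha q_j<\infty,
\end{equation}
then
\[
\P\Big(\lim_{n\to\infty}\frac{X_n}{n^{1/p}}=0\Big)=1.
\]
\item[(ii)] Let $\mu$ be a law on $(0,\infty)$. Suppose that there are integers $0\le k_1<k_2<\dots$ and a slowly varying $s:\N\to(0,1]$ such that
\begin{equation}\label{eq:minor}
\sum_j\frac{s(j)}j=\infty,\qquad \mu(I_{k_j})\ge\frac{s(j)}{j^{\alpha+1}}\quad\text{for all large }j.
\end{equation}
Then there is an admissible $P$ with marginal $\mu$ for which
\[
\P\Big(\limsup_{n\to\infty}\frac{|X_n|}{n^{1/p}}>0\Big)=1.
\]
\end{itemize}
\end{theorem}

On the linear scale there are two further thresholds, both at the exponent $d-1$.

\begin{theorem}\label{thm:speed}
For every admissible $P$ the following hold.
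\begin{itemize}
\item[(i)] If $\liminf_{t\to\infty}t^{d-1}T(t)=0$, then $\liminf_n|X_n|/n=0$ $\P$-a.s.
\item[(ii)] If $\liminf_{t\to\infty}t^{d-1}T(t)<\infty$, then $\P(X_n/n\text{ has a non-zero limit})=0$.
\end{itemize}
Both statements are optimal, even for conductances bounded below by $1$:
\begin{itemize}
\item[(iii)] For every $\varepsilon>0$ there is an admissible $P$ with $t^{d-1}T(t)\le\varepsilon$ for all $t>0$, such that $\P$-a.s.\ $\liminf_n|X_n|/n>0$ and $X_n/n$ does not converge.
\item[(iv)] For every function $\psi$ with $\psi(t)\to\infty$ there is an admissible $P$ with $t^{d-1}T(t)\le\psi(t)$ for all large $t$, such that $X_n/n\to e_1$ $\P$-a.s.
\end{itemize}
\end{theorem}

The question on uniform ellipticity has a negative answer. Let $\Theta(x)=\max_{y\sim x}\log(\pi(x)/\omega_{xy})$, so that uniform ellipticity of the transition probabilities means that $\Theta$ is bounded.

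\begin{theorem}\label{thm:ell}
Let $P$ be admissible. If $E[\Theta(0)^\beta]<\infty$ for some $\beta>d-1$, or for $\beta=1$ when $d=2$, then $X_n/n\to0$ $\P$-a.s.
\end{theorem}

Here too the exponent $d-1$ cannot be lowered. In Theorem \ref{thm:speed}(iv) with $\psi=\log$ we have $\Theta(0)\le\log\pi(0)$, which has all moments of order less than $d-1$.

\begin{remark}
The moment condition implies \eqref{eq:cond}, because $\sum_jj^\alpha q_j\le\sum_{k\ge0}(k+1)^\alpha\mu(I_k)$. But \eqref{eq:cond} does not restrict the size of the conductances at all. For instance, it holds for every $\alpha$ when $\mu=\sum_{j\ge1}2^{-j}\delta_{t_j}$, however fast $t_j$ grows.
\end{remark}

\begin{remark}
Suppose that the non-zero masses $\mu(I_k)$, $k\ge0$, listed in the order of $k$, form a regularly varying sequence $(b_j)$. If \eqref{eq:cond} fails, then \eqref{eq:minor} holds with $s(j)=\min\{1,j^{\alpha+1}b_j\}$. For such $\mu$, condition \eqref{eq:cond} is therefore \emph{necessary and sufficient} for $X_n/n^{1/p}\to0$ to hold under every admissible law with marginal $\mu$.

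Also, no condition $E[f(\log^+\omega_e)]<\infty$ with $0\le f(t)=o(t^\alpha)$ suffices. Indeed, choose $\beta_n\in(0,2^{-n-1}]$ so small that $\beta_n\sum_jf(j)j^{-\alpha-1-\beta_n}\le2^{-n}$. The function $s(j)=\sum_{n\ge1}\beta_nj^{-\beta_n}$ is slowly varying and $\sum s(j)/j=\infty$. Now apply Part (ii) to the law with mass $j^{-\alpha-1}s(j)$ at $\e^j$, $j\ge1$, and the remaining mass at $1$.
\end{remark}

\begin{remark}
We do not claim that \eqref{eq:cond} is necessary for irregular marginals, and Theorem \ref{thm:ell} leaves open the case $\beta=d-1\ge2$. Our examples are ergodic, but we claim no mixing property for them.
\end{remark}

Section \ref{sec:upper} contains the upper bounds. The proof in \cite{BS} uses the Varopoulos--Carne bound \cite{Carne,Var}. That bound, like the sharp hitting time estimates of Vir\'ag \cite{Virag}, depends on the size of the weights, which \eqref{eq:cond} does not control. We prove instead a hitting time estimate, Proposition \ref{prop:levels}, that counts the vertices in each level. The idea of studying the Laplace transform of a hitting time through a flow is taken from \cite{Virag}.

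Sections \ref{sec:trees} and \ref{sec:env} contain the examples. We keep the strategy of \cite{BS}, which builds on the trees of Bramson, Zeitouni and Zerner \cite{BZZ}: conductances increase along a directed tree, and long branches are made nearly parallel when a limiting velocity is wanted. Our trees come from a randomly shifted hierarchy of periodic patterns, a device used for conductances in, e.g., \cite{BBT}.

\section{Conditions for slow escape}\label{sec:upper}

\subsection{A bound that counts levels}
The following estimate is deterministic.

\begin{prop}\label{prop:levels}
Consider the walk on an infinite, connected, locally finite graph with positive conductances. Let $V$ be the ball of radius $R\in\N$ around a vertex $o$, let $\tau_R$ be the hitting time of the set $\partial V$ of vertices at distance $R$ from $o$, and let $N_k=\#\{x\in V:\pi(x)\in I_k\}$. Then for every $\theta\in(0,1]$,
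\[
E^\omega_o\big[(1+\theta^2)^{-\tau_R}\big]\le\exp\Big\{-\frac{\theta R}{16}+6\Sigma\Big\},\qquad
\Sigma=\log\Big(1+\frac{|V|}{\pi(o)}\Big)+\sum_{k\ge0}\log(1+\theta N_k).
\]
\end{prop}

\begin{proof}
Write the left side as $\e^{-H}$. We shall find at least $R-16H/\theta$ disjoint subsets of $V$ whose cumulative weights grow geometrically, and then bound the number of such sets by $91\Sigma/\theta$.

For $x,y\in V$ with $x\sim y$ let
\[
u(x)=\e^HE^\omega_x\big[(1+\theta^2)^{-\tau_R}\big],\qquad J(x,y)=\omega_{xy}\big(u(y)-u(x)\big).
\]
Then $u(o)=1$ and $0<u\le\e^H$, and the Markov property gives
\begin{equation}\label{eq:div}
\sum_{y\sim x}J(x,y)=\theta^2\pi(x)u(x),\qquad x\in V\setminus\partial V.
\end{equation}
An oriented edge $(x,y)$ in $V$ is \emph{rising} if $u(y)>u(x)$. A rising edge is \emph{steep} if $u(y)>(1+\theta)u(x)$, and \emph{flat} otherwise. A path of rising edges from $o$ contains at most $H/\log(1+\theta)\le2H/\theta$ steep edges.

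For integers $a\ge0$ let $V_a=\{x\in V:\e^a\le u(x)<\e^{a+1}\}$. For $A\subset V_a$ put
\[
F(A)=\theta^2\sum_{x\in A}\pi(x)u(x)+\sum_{x\in A}\ \sum_{y\sim x:\,u(y)<\e^a}J(y,x).
\]
All terms are positive. If $A\cap\partial V=\emptyset$, summing \eqref{eq:div} over $A$ shows that the total of $J$ over the rising edges leaving $A$ is at least $F(A)$. The \emph{closure} of $A$ is the set of vertices that can be reached from $A$ by zero or more steep edges inside $V_a$.

\emph{Step 1: an exploration.} We define sets $A_r\subset V_{a_r}$, each equal to its closure, and write $v_r=\theta^{-2}\e^{-a_r}F(A_r)$. Let $a_0=0$ and let $A_0$ be the closure of $\{o\}$, so that $v_0\ge\pi(o)$. If $A_r$ meets $\partial V$, stop. Otherwise there is an $i\ge0$ such that the rising edges from $A_r$ to $V_{a_r+i}\setminus A_r$ carry a total flow of at least $2^{-i-1}F(A_r)$. Fix such an $i$ and let $S_r$ be the set of terminal vertices of these edges.

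If $i\ge1$, we call the step a \emph{jump}. We set $a_{r+1}=a_r+i$ and let $A_{r+1}$ be the closure of $S_r$. The chosen edges appear in the second sum defining $F(A_{r+1})$, so
\begin{equation}\label{eq:jump}
v_{r+1}\ge2^{-i-1}\e^{-i}v_r\ge\e^{-3i}v_r.
\end{equation}

If $i=0$, we call it a \emph{growth step}. We set $a_{r+1}=a_r$ and let $A_{r+1}$ be the closure of $A_r\cup S_r$. The chosen edges are flat, because $A_r$ is closed. Hence $F(A_r)/2\le\theta\sum_{y\in S_r}\pi(y)u(y)$. Moreover $F(A_{r+1})\ge F(A_r)+\theta^2\sum_{y\in S_r}\pi(y)u(y)$. Since $2\e<6$, we get
\begin{equation}\label{eq:grow}
\pi(S_r)\ge\theta v_r/6,\qquad v_{r+1}\ge(1+\theta/2)v_r,\qquad v_{r+1}\ge v_r+\pi(S_r).
\end{equation}

The sets $S_r$ are non-empty and disjoint, so the procedure stops, say after $n$ steps. Every vertex of $A_r$ is reached from $o$ by a path of rising edges of which at most $r$ are flat. Therefore $R\le n+2H/\theta$.

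\emph{Step 2: removing the losses.} The sizes $i$ of the jumps add up to at most $H$, so there are at most $H$ jumps. Let $\delta_r=\log(\max_{l\le r}v_l/v_r)\ge0$. It starts at zero and increases only at jumps, by at most $3H$ in total because of \eqref{eq:jump}. A growth step with $\delta_{r+1}>0$ decreases it by at least $\log(1+\theta/2)\ge\theta/4$, so there are at most $12H/\theta$ such steps. The growth steps with $\delta_r>0=\delta_{r+1}$ are no more numerous than the jumps. Hence the number $M$ of growth steps with $\delta_r=0$ satisfies
\begin{equation}\label{eq:M}
M\ge R-16H/\theta.
\end{equation}
Let $r_1<\dots<r_M$ be these steps, and put $S'_l=S_{r_l}$ and $W_l=\pi(o)+\pi(S_1')+\dots+\pi(S_l')$. We have $v_{r_{l+1}}\ge v_{r_l+1}\ge v_{r_l}+\pi(S'_l)$, so $v_{r_l}\ge W_{l-1}$ by induction. By \eqref{eq:grow}, $\pi(S_l')\ge\theta W_{l-1}/6$, and thus
\begin{equation}\label{eq:W}
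\pi(S'_l)\ge\theta W_l/7,\qquad W_l\ge\e^{\theta/7}W_{l-1}.
\end{equation}

\emph{Step 3: counting.} For $U\subset V$ let $b_l(U)=\min\{\theta,\pi(S_l'\cap U)/W_l\}$. We claim that for every $w>0$,
\begin{equation}\label{eq:count}
\sum_{l:\,W_l\ge w}b_l(U)\le10\log\big(1+\pi(U)/w\big).
\end{equation}
By disjointness the sum is at most $\pi(U)/w$, which is enough when $\pi(U)\le w$. Otherwise, the terms with $W_l\ge\pi(U)$ contribute at most $1$, and by \eqref{eq:W} there are at most $1+7\theta^{-1}\log(\pi(U)/w)$ other terms. The sum is then at most $2+7\log(\pi(U)/w)$, and \eqref{eq:count} follows.

Partition $V$ into $U_-=\{\pi<1\}$ and $U_k=\{\pi\in I_k\}$, $k\ge0$. Taking $w=\pi(o)$ gives $\sum_lb_l(U_-)\le10\log(1+|V|/\pi(o))$. For $U_k$ take $w=\e^{k+1}/\theta$. The terms with $W_l\ge w$ contribute at most $10\log(1+\theta N_k)$. Each $S_l'$ that meets $U_k$ adds at least $\e^k$ to $W_l$, so at most $\min\{N_k,\e/\theta\}$ terms with $W_l<w$ are non-zero. These contribute at most $\min\{\theta N_k,\e\}\le3\log(1+\theta N_k)$. By \eqref{eq:W} and the subadditivity of $b_l$,
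\[
\theta M/7\le\sum_lb_l(V)\le13\Sigma.
\]
Together with \eqref{eq:M}, this gives $16H\ge\theta R-91\Sigma$.
\end{proof}

\begin{proof}[Proof of Part (i) of Theorem \ref{thm:main}]
Let $R$ run through the powers of two and put $m=R^{2-p}$, so that $R^{d-1}=m^\alpha$. Let $n_j$ be the number of edges touching $B_R$ whose conductance lies in the level corresponding to $q_j$. Then $E[n_j]\le CR^dq_j$. Set
\[
Z_R=\frac1R\sum_j\min\{1,j/m\}^{\alpha+1}n_j.
\]
The values of $m$ form a geometric sequence, so
\[
\sum_RE[Z_R]\le C\sum_jq_j\sum_Rm^\alpha\min\{1,j/m\}^{\alpha+1}\le C\sum_jj^\alpha q_j<\infty.
\]
Thus $Z_R\to0$ a.s. Fix $\gamma\in(0,1)$. We use the inequality $\log(1+x)\le\log(1/w)+wx$, valid for $x\ge0$ and $0<w\le1$, with $w=\min\{1,j/(\gamma m)\}^{\alpha+1}$. For $\theta\le m/R$ it gives
\[
\sum_j\log(1+\theta n_j)\le(\alpha+1)\sum_{j\le\gamma m}\log\frac{\gamma m}j+\gamma^{-\alpha-1}mZ_R
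\le\big((\alpha+1)\gamma+\gamma^{-\alpha-1}Z_R\big)m.
\]
As $\gamma$ is arbitrary, the left side is a.s.\ $o(m)$.

A vertex with $\pi(x)\in I_k$ touches an edge whose level lies between $k-\lceil\log2d\rceil$ and $k$. The function $\log(1+x)$ is subadditive, and each of the finitely many negative levels involved contributes $O(\log R)$. Hence, in Proposition \ref{prop:levels} with $V=B_R$ and $\theta\le m/R$, we have $\Sigma=o(m)$ a.s.

Now fix $A\in\N$ and take $\theta=m/(32AR)$. By Markov's inequality,
\[
P_0^\omega(\tau_R\le AR^p)\le\exp\Big\{\theta^2AR^p-\frac{\theta R}{16}+o(m)\Big\}=\exp\Big\{-\frac m{1024A}+o(m)\Big\}.
\]
This is summable, so $\tau_R/R^p\to\infty$ a.s.\ by the Borel--Cantelli lemma. If $R\le|X_n|<2R$, then $|X_n|^p/n\le2^pR^p/\tau_R$. The claim follows.
\end{proof}

\subsection{The linear scale}
For the remaining upper bounds we use the following classical estimate \cite{Carne,Var}.

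\begin{lemma}[Varopoulos--Carne]
For every environment, all $x,z\in\Z^d$ and $n\ge1$,
\[
P_z^\omega(X_n=x)\le2\sqrt{\pi(x)/\pi(z)}\;\e^{-|x-z|^2/(2n)}.
\]
\end{lemma}

It implies that $P_z^\omega$-a.s., for all large $n$,
\begin{equation}\label{eq:climb}
\log\pi(X_n)\ge\frac{|X_n-z|^2}n-(2d+4)\log n.
\end{equation}
Indeed, summing over the at most $(2n+1)^d$ possible positions, we see that \eqref{eq:climb} fails with probability $O(n^{-2})$.

\begin{proof}[Proof of Parts (i) and (ii) of Theorem \ref{thm:speed}]
(i) Fix $v>0$ and let $K_n$ be the number of $x\in B_{2n}$ with $\log\pi(x)>v^2n/2$. For large $n$ we have $E[K_n/n]\le Cn^{d-1}T(v^2n/4)$. By the hypothesis, the monotonicity of $T$ and Fatou's lemma, $\liminf K_n/n=0$ a.s. On the event $\liminf|X_n|/n>v$, however, \eqref{eq:climb} gives $\log\pi(X_k)>v^2k/2$ for all large $k$. The walk visits each sphere of radius between $n$ and $2n$ at a time $k\ge n$, so $K_n\ge n$ for all large $n$. This event is therefore null.

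(ii) Suppose that $X_n/n$ has a non-zero limit with positive probability, and let $v\ne0$ be in the support of the law of the limit. We show that $t^{d-1}T(t)\to\infty$. Fix $0<\delta<|v|/6$. By irreducibility, the condition $P_x^\omega(|\lim X_n/n-v|<\delta)>0$ does not depend on $x$. By ergodicity it holds a.s. Let $N(x)$ be the least $N$ such that, with positive $P^\omega_x$-probability,
\begin{equation}\label{eq:tube}
|X_k-x-kv|\le\delta k\quad\text{and}\quad\log\pi(X_k)>|v|^2k/8\qquad\text{for all }k\ge N.
\end{equation}
The field $N(x)$ is stationary, and it is a.s.\ finite by \eqref{eq:climb}.

Choose $i$ with $|v_i|\ge|v|/d$. For large $n$, fix at least $c\delta^{1-d}$ points of $B_n\cap\{x_i=0\}$ at mutual distances greater than $4(d+1)\delta n$, where $c=c(d)$. For each of these points with $N(x)\le n$, take a path from $x$ satisfying \eqref{eq:tube} with $N=n$, and keep its part between times $n$ and $2n$. This part lies in $B_{3n}$ and has at least $(|v|-3\delta)n\ge|v|n/2$ distinct vertices.

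The parts are disjoint. If the parts from $x$ and $x'$ met, at times $k$ and $k'$, then $|x-x'+(k-k')v|\le4\delta n$. The $i$-th coordinate would give $|k-k'||v|\le4d\delta n$, and so $|x-x'|\le4(d+1)\delta n$.

Taking the expected number of $x\in B_{3n}$ with $\log\pi(x)>|v|^2n/8$, we obtain for large $n$
\[
Cn^dT(|v|^2n/16)\ge c\,\delta^{1-d}|v|\,n\,P(N(0)\le n),
\]
with constants depending only on $d$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

For bounded $\Theta$, Theorem \ref{thm:ell} can also be deduced from \eqref{eq:climb} and the ergodic theorem for cocycles \cite{BD}. To reach the exponent $d-1$ we apply a Sobolev inequality in codimension one, in the spirit of \cite{BeSc}. We need Morrey's inequality: for a function $f$ on a cube of side $n$ in $\Z^{d-1}$ and $\beta>d-1$,
\begin{equation}\label{eq:morrey}
(\max f-\min f)^\beta\le Cn^{\beta-d+1}\sum_{x\sim y}|f(x)-f(y)|^\beta.
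\end{equation}
This follows from the continuous version by multilinear interpolation. For $d=2$ and $\beta=1$ it holds by the triangle inequality.

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Let $f=(\log\pi-M)^+$. For $x\sim y$ we have $|f(x)-f(y)|\le\Theta(x)+\Theta(y)$. By dominated convergence,
\[
\varepsilon_M:=\sum_iE\big[|f(e_i)-f(0)|^\beta\big]\to0\qquad\text{as }M\to\infty.
\]
Take $M$ so large that $P(f(0)>0)<1/10$, and let $Q_n=[-2n,2n]^d\cap\Z^d$. By the ergodic theorem, a.s.\ for large $n$, the function $f$ is positive on at most a tenth of $Q_n$, and the sum of $|f(x)-f(y)|^\beta$ over the edges of $Q_n$ is at most $(\varepsilon_M+o(1))|Q_n|$.

Fix $v>0$ and suppose that $\|X_m\|_\infty\ge vm$ for infinitely many $m$. For such an $m$ put $n=\lfloor vm/2\rfloor$. The walk reaches a face of $Q_n$ by time $m$; say the first face reached is $\{x_1=2n\}$. Then it visits each slice $Q_n\cap\{x_1=t\}$, $n\le t\le2n$, at a time in $[n,m]$. By \eqref{eq:climb}, for large $m$ each of these slices contains a point where $f\ge vn/4$. At most $(4n+1)/10\le n/2$ slices contain no zero of $f$. Applying \eqref{eq:morrey} to the others, we find that the sum over the edges of $Q_n$ is at least $cv^\beta n^d$, with $c$ independent of $M$. For $M$ large this is a contradiction.
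\end{proof}

\section{Trees}\label{sec:trees}

We now build the directed forests that carry our examples. They consist of periodic paths, called tracks, arranged in generations. Each generation is half as dense as the previous one, and every track meets the next generation at regular intervals.

\subsection{The dyadic tree}
Fix a non-decreasing sequence $(D_k)_{k\ge0}$ of powers of two with $1\le D_k\le2^k$. For $t\in\Z$ let $\sigma_k(t)=\lfloor t/D_k\rfloor$ if $k$ is odd, and $\sigma_k(t)=0$ if $k$ is even.

Write an integer $g\ge d-1$ as $g=(d-1)k+i$ with $0\le i\le d-2$. Let $\Delta_g=D_{k'}$, where $k'$ is the odd number among $k$ and $k+1$. Then $\Delta_g$ is non-decreasing. Put
\begin{equation}\label{eq:ell}
R_g=2^{g/(d-1)},\qquad\ell_g=d\,2^{k+1}\Delta_g,\qquad\text{so that}\quad R_g\Delta_g\le\ell_g\le2dR_g\Delta_g,\quad\ell_g\le d\,4^{g+1}.
\end{equation}
For $1\le j\le d-1$ let $n_j=k+1$ if $j\le i$, and $n_j=k$ otherwise. Thus $\sum_jn_j=g$. For $z\in\Z^{d-1}$ define $y(t)\in\Z^{d-1}$ by
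\[
y_j(t)=\sigma_{n_j}(t)+2^{n_j}z_j.
\]
Join $(t-1,y(t-1))$ to $(t,y(t))$ by one step $e_1$ followed by the necessary \emph{lateral} steps $e_2,\dots,e_d$, in this order. The resulting bi-infinite path is a \emph{track of generation $g$}. It makes at most $d-1$ lateral steps in each hyperplane $\{x_1=t\}$, and none unless $\Delta_g$ divides $t$. Distinct tracks of one generation are disjoint, since every $2^{n_j}$ is at least $2$.

The point $(t,y(t))$ is a \emph{junction} of its track if $\Delta_g$ divides $t$ and $y_{i+1}(t)\equiv\sigma_{k+1}(t)$ modulo $2^{k+1}$. A junction lies on a track of generation $g+1$. Since $\sigma_k(t)-\sigma_{k+1}(t)=\pm\lfloor t/\Delta_g\rfloor$, each track has exactly one junction in every $2^{k+1}\Delta_g$ consecutive hyperplanes. So consecutive junctions are at most $\ell_g$ steps apart.

The tracks and junctions of generation $g$ form a pattern with period $2^{k+1}\Delta_g$ in each coordinate. Let $\zeta$ be a vector of $d$ independent Haar distributed $2$-adic integers, and translate each pattern by $\zeta$, taken modulo its period. This preserves the incidences between generations. The group $\Z^d$ acts on $\zeta$ by addition, and the action is ergodic because the integers are dense in the $2$-adic integers.

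The tracks of generation $g$ cover a set of density at most $d2^{-g}$, and their junctions have density $d2^{-g}/\ell_g$. In particular, a.s.\ every vertex lies on finitely many tracks.

Fix a large $g_0$ and let $\T$ be the set of vertices on tracks of generation at least $g_0$. For $x\in\T$, consider the track of highest generation through $x$. Let $g(x)$ be its generation, $a(x)$ its next vertex after $x$, and $r(x)\in\{1,\dots,\ell_{g(x)}\}$ the number of steps along it to its next junction. By the density bounds, for all $g\ge g_0$ and $r$,
\begin{equation}\label{eq:dens}
P\big(0\in\T,\,g(0)=g\big)\le d2^{-g},\qquad P\big(0\in\T,\,g(0)=g,\,r(0)=r\big)\le d2^{-g}/\ell_g.
\end{equation}

We call $\{x,a(x)\}$ a \emph{tree edge}, $x$ a \emph{child} of $a(x)$, and $a^n(x)$, $n\ge0$, the \emph{ancestors} of $x$. Note that $a(x)-x\in\{e_1,\dots,e_d\}$ and $g(a(x))\ge g(x)$. If the two generations are equal, then $r(a(x))=r(x)-1$. A vertex has at most one child of its own generation. Hence $\T$ splits into \emph{runs}, that is, maximal sequences $x,a(x),\dots,a^n(x)$ of constant generation. A run of generation $g$ has at most $\ell_g$ vertices.

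An ancestral line may skip generations. The next lemma provides enough scales at which it cannot reach a high generation too early. Say that $h$ is \emph{$c$-clear} if no track of generation at least $h$ meets $B_{cR_h}$.

\begin{lemma}\label{lem:clear}
Let $\varepsilon_h\in[0,1]$ satisfy $\sum_h\varepsilon_h=\infty$. Almost surely there is a $c>0$ such that the sum of $\varepsilon_h$ over the $c$-clear $h$ is infinite.
\end{lemma}

\begin{proof}
A track that meets $B_\rho$, $\rho\ge1$, has at least $\rho$ vertices in $B_{2\rho}$. By Markov's inequality, some track of generation $g$ meets $B_\rho$ with probability at most $C\rho^{d-1}2^{-g}$. So for a small fixed $c$, every large $h$ is $c$-clear with probability at least $1/2$. The ratios
\[
\sum_{h\le n}\varepsilon_h\mathbf 1\{h\text{ is $c$-clear}\}\Big/\sum_{h\le n}\varepsilon_h
\]
lie in $[0,1]$ and their means do not tend to zero. Hence the numerator diverges with positive probability. The event in the lemma is translation invariant, since a fixed shift of the origin is absorbed by halving $c$. By ergodicity it has probability one.
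\end{proof}

\subsection{The flattening tree}
When $D_k\to\infty$, tracks of high generation are almost parallel to $e_1$. This gives the tree a direction, no matter how slowly $D_k$ grows.

\begin{lemma}\label{lem:dir}
If $D_k\to\infty$, then a.s.\ $a^n(x)/n\to e_1$ for every $x\in\T$.
\end{lemma}

\begin{proof}
By \eqref{eq:dens} and the Borel--Cantelli lemma, for large $n$ all vertices of $\T\cap B_{2n}$ have generation at most $(d+2)\log_2n$. So the first $n$ steps of the ancestral line of $x$ start in $O(\log n)$ different runs. Fix $G\ge g_0$. Only boundedly many steps start in generations below $G$. Among $m$ consecutive steps starting in a run of generation at least $G$, at most $(d-1)(m/\Delta_G+1)$ are lateral. The number of lateral steps is thus at most $(d-1)n/\Delta_G+O(\log n)$. Since $G$ is arbitrary, it is $o(n)$.
\end{proof}

\section{The environment}\label{sec:env}

All our examples follow one recipe. Fix $c_0,\delta,K>0$ and $\eta\in(0,1/2)$. We take $g_0$ large depending on these numbers, and the constants $C$ below do not depend on $g_0$. Let $L:\T\to(0,\infty)$ be constant on runs and satisfy
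\begin{equation}\label{eq:L}
L(x)\ge c_02^{\delta g(x)},\qquad L(x)\le(1-2\eta)L(a(x))\quad\text{if }g(a(x))>g(x).
\end{equation}
Define the \emph{height} of $x\in\T$ by
\[
\varphi(x)=L(x)\Big(1-\eta\,\frac{r(x)}{\ell_{g(x)}}\Big)\in\big[(1-\eta)L(x),L(x)\big).
\]
Along a run of generation $g$ the height grows by $\eta L/\ell_g$ at each step. If $y$ is an ancestor of $x$ and $g(y)>g(x)$, then
\begin{equation}\label{eq:gap}
\varphi(y)-\varphi(x)\ge\eta L(y).
\end{equation}
The tree edge $\{x,a(x)\}$ receives a conductance $w(x)$. We require that
\begin{equation}\label{eq:w}
w(x)\ge\e^{\varphi(x)-2},\qquad\frac{w(x)}{w(y)}\le\e^{2+\varphi(x)-\varphi(y)}\quad\text{whenever }\varphi(x)\le\varphi(y).
\end{equation}
Both $L$ and $w$ will be translation equivariant functions of $\zeta$ and of an independent i.i.d.\ field. Finally, let $\mu$ be a law on $(0,\infty)$ such that
\begin{equation}\label{eq:room}
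\mu((0,K])\ge\tfrac12,\qquad P\big(0\in\T,\ w(0)\in\cdot\,\big)\le\tfrac12\mu\quad\text{as measures.}
\end{equation}

Given the tree and $w$, the remaining conductances are sampled independently. A non-tree edge with an endpoint in $\T$ has law $\mu(\,\cdot\mid(0,K])$, which is at most $2\mu$. Let $\nu_i$ be the law of $\omega_{0,e_i}$ restricted to the event that this edge has an endpoint in $\T$. For $g_0$ large, \eqref{eq:dens} shows that its total mass $|\nu_i|$ is at most $1/4$. Hence $\nu_i\le\frac12\mu+\frac14\cdot2\mu=\mu$. An edge in direction $e_i$ with no endpoint in $\T$ has law $(\mu-\nu_i)/(1-|\nu_i|)$.

\begin{prop}
The law of this environment is admissible, with marginal $\mu$.
\end{prop}

\begin{proof}
An edge in direction $e_i$ has law $\nu_i+(\mu-\nu_i)$. The environment is a factor of the product of the ergodic action on $\zeta$ and an i.i.d.\ field. The latter is mixing, so the product is ergodic.
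\end{proof}

For $x\in\T$ let $\Gamma_x$ be the union of the runs that contain an ancestor of $x$, with the edges $\{y,a(y)\}$, $y\in\Gamma_x$. This is a tree with at most one run in each generation. It consists of the ancestral line of $x$ and finite side branches. Let $Y^x$ be the walk on $\Gamma_x$ with conductances $w$, started at $x$.

We use two standard facts about networks (see \cite[Chapter 2]{LP}). The expected number of visits to a vertex is at most its total conductance times its effective resistance to infinity. On $\Gamma_x$, the expected time $t(y)$ to go from $y$ to $a(y)$ is $2\sum_{y'}w(y')/w(y)-1$, where the sum is over the $y'\in\Gamma_x$ that have $y$ as an ancestor.

For $y\in\Gamma_x$ of generation $g$, the bounds \eqref{eq:ell} and \eqref{eq:L}--\eqref{eq:w} give
\begin{align}
\sum_{n\ge0}\frac{w(y)}{w(a^n(y))}&\le\e^2\ell_g+\sum_{g'>g}\ell_{g'}\exp\{2-\eta c_02^{\delta g'}\}\le C\ell_g,\label{eq:res}\\
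t(y)&\le2\sum_{n\ge0}\e^{2-n\eta L(y)/\ell_g}+2\e^{2-\eta L(y)}\sum_{g'<g}\ell_{g'}\le C\Big(1+\frac{\ell_g}{L(y)}\Big).\label{eq:time}
\end{align}
In particular $Y^x$ is transient.

\begin{prop}\label{prop:follow}
If $g_0$ is large enough, then $\P$-a.s.\ there are $n$ and $x\in\T$ such that $X_n=x$ and the walk uses only edges of $\Gamma_x$ after time $n$.

Consequently, consider a property of paths that is unaffected by adding finitely many initial steps. If a.s.\ it holds for $Y^x$ for all $x\in\T$, then it holds $\P$-a.s.\ for $X$.
\end{prop}

\begin{proof}
Let $y\in\Gamma_x$. An edge at $y$ that is not in $\Gamma_x$ either is a non-tree edge, of conductance at most $K$, or comes from a child of lower generation. By \eqref{eq:gap} and \eqref{eq:w}, these edges have total conductance at most $C\e^{-\eta L(y)}w(y)$. Couple the walk started at $x$ with $Y^x$ until it first uses such an edge. The resistance from $y$ to infinity in $\Gamma_x$ is $\sum_n1/w(a^n(y))$. By the bound on the number of visits and \eqref{eq:res}, the coupling ever fails with probability at most
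\[
C\sum_{y\in\Gamma_x}\e^{-\eta L(y)}\sum_{n\ge0}\frac{w(y)}{w(a^n(y))}\le C\sum_{g\ge g_0}\ell_g^2\exp\{-\eta c_02^{\delta g}\}.
\]
This is at most $1/2$ for $g_0$ large. By L\'evy's zero-one law, the first assertion follows once we know that $X$ visits $\T$ infinitely often.

The set $\T$ contains a periodic set, so every vertex is within a deterministic distance $\rho$ of it. Call a vertex \emph{good} if all non-tree edges with an endpoint within distance $\rho$ of it have conductance in $[1/M,M]$, and \emph{bad} otherwise. Given the tree, the non-tree conductances are independent, with laws from a fixed finite list. So the bad vertices form a percolation with a fixed finite range of dependence, whose density tends to zero uniformly as $M\to\infty$. For $M$ large, counting self-avoiding paths shows that a.s.\ it has no infinite component. The range of the walk is infinite and connected, so it contains infinitely many good vertices. From a good vertex, the walk follows a shortest path to $\T$ with probability at least $(2dM^2)^{-\rho}$. Hence $\T$ is visited infinitely often.

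The second assertion follows from the coupling and the Markov property, by a countable union over $n$ and $x$.
\end{proof}

It remains to choose $L$ and $w$ in each example.

\begin{proof}[Proof of Parts (iii) and (iv) of Theorem \ref{thm:speed}]
In both parts we take $w=\e^\varphi$, $\delta=1/(d-1)$, $1-2\eta=2^{-\delta}$ and $K=1$. With $\nu=P(0\in\T,\,w(0)\in\cdot\,)$, let $\mu$ be $2\nu$ plus an atom of mass $1-2|\nu|$ at $1$. For $g_0$ large, \eqref{eq:room} holds. All conductances are at least $1$, and
\begin{equation}\label{eq:tail}
T(t)\le2P\big(0\in\T,\,L(0)>t\big),\qquad t>0.
\end{equation}
A vertex $y\in\Gamma_x$ has at most two children in $\Gamma_x$, one in its own run and one of lower generation. The odds that $Y^x$ steps from $y$ to a child rather than to $a(y)$ are therefore at most
\begin{equation}\label{eq:odds}
\exp\{-\eta L(y)/\ell_{g(y)}\}+\exp\{-\eta L(y)\}.
\end{equation}

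(iii) Take $D_k\equiv1$ and $L(x)=\kappa R_{g(x)}$, where $4d\kappa^{d-1}=\varepsilon$. Then \eqref{eq:L} holds with $c_0=\kappa$. By \eqref{eq:dens} and \eqref{eq:tail}, $T(t)\le4d(\kappa/t)^{d-1}=\varepsilon t^{1-d}$. The first term of \eqref{eq:odds} is at most $\e^{-\eta\kappa/(2d)}$, so for $g_0$ large the odds are bounded by a constant smaller than $1$. Thus the sum of the coordinates of $Y^x$ has a uniformly positive drift. The strong law for martingales with bounded increments gives $\liminf|Y_n^x|/n>0$, and Proposition \ref{prop:follow} gives the same for $X$. By Part (ii), $X_n/n$ a.s.\ does not converge.

(iv) Take $D_k\to\infty$ and $L(x)=R_{g(x)}\Delta_{g(x)}^2$. Then \eqref{eq:L} holds with $c_0=1$. Let $g_t$ be the least $g\ge g_0$ with $R_g\Delta_g^2>t$. For large $t$ we have $g_t\le(d-1)\log_2t+1$, and so
\[
T(t)\le4d\,2^{-g_t}\le4d\,\Delta_{g_t}^{2(d-1)}t^{1-d}\le4d\,D_{\lfloor\log_2t\rfloor+2}^{2(d-1)}\,t^{1-d}.
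\]
If $D_k$ grows slowly enough, this is at most $\psi(t)t^{1-d}$ for large $t$.

Since $L/\ell_g\ge\Delta_g/(2d)$, the odds \eqref{eq:odds} tend to zero as $g(y)\to\infty$. By transience $g(Y^x_n)\to\infty$. By the martingale strong law, the number $m_n$ of steps to a child up to time $n$ is a.s.\ $o(n)$. By induction, $a^{m_n}(Y_n^x)=a^{n-m_n}(x)$, so $|Y^x_n-a^n(x)|\le2m_n$. Lemma \ref{lem:dir} gives $Y^x_n/n\to e_1$, and Proposition \ref{prop:follow} completes the proof.
\end{proof}

Under \eqref{eq:minor}, the marginal may have too little mass to make the walk fast at every scale. We therefore make it fast only at a random set of scales. When a scale is selected, the heights in the preceding generations are raised too, so that the walk gets there in time.

\begin{proof}[Proof of Part (ii) of Theorem \ref{thm:main}]
\emph{Step 1: the heights.} Take $D_k\equiv1$ and choose $K$ with $\mu((0,K])\ge1/2$. Put $s(t)=s(\lfloor t\rfloor)$ and $\varepsilon_h=s(2^{h/\alpha})$ for $h\ge1$. Potter's bound for slowly varying functions \cite[Theorem 1.5.6]{BGT} gives
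\begin{equation}\label{eq:potter}
s(t')\le Cs(t)\max\{t/t',t'/t\}^{\alpha/6},\qquad t,t'\ge1.
\end{equation}
In particular, \eqref{eq:minor} implies $\sum_h\varepsilon_h=\infty$. Let $\xi_h(z)$, for $h\ge1$ and $z\in\Z^d$, be independent Bernoulli variables with mean $\kappa\varepsilon_h$, independent of $\zeta$. The constant $\kappa\in(0,1)$ is chosen below.

Say that $h$ is \emph{active} at $x\in\T$ if $g(x)<3h$ and $\xi_h(z)=1$, where $z$ is the first ancestor of $x$ of generation at least $3h$. Define
\[
f_h(g)=\begin{cases}h+\frac32(g-h),&g\le h,\\[2pt] h+\frac14(g-h),&g\ge h,\end{cases}
\qquad
\Lambda(x)=\max\Big\{\frac{g(x)}2,\ \max_{h\text{ active at }x}f_h(g(x))\Big\},
\]
and $L=2^{\Lambda/\alpha}$. The maximum is attained, since $f_h(g)\to-\infty$ as $h\to\infty$. Also $f_h(g)\le g$.

The function $L$ is constant on runs. Let $h$ be active at $x$ and let $y$ be an ancestor of $x$. If $g(y)<3h$, then $h$ is active at $y$. Otherwise $f_h(g(y))\le g(y)/2$. In both cases
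\begin{equation}\label{eq:inherit}
\Lambda(y)\ge f_h(g(y)).
\end{equation}
The functions $g/2$ and $f_h(g)$ have slopes at least $1/4$. So $\Lambda$ increases by at least $1/4$ whenever the generation increases along an ancestral line. Thus \eqref{eq:L} holds with $c_0=1$, $\delta=1/(2\alpha)$ and $1-2\eta=2^{-1/(4\alpha)}$.

Given the heights, sample the $w(x)$ independently from $\mu(\,\cdot\mid I_{k_j})$, where $j=\lfloor\varphi(x)\rfloor$. When $g_0$ is large, only large $j$ occur. Since $k_j\ge j-1$ and $k_{j'}-k_j\ge j'-j$ for $j'\ge j$, condition \eqref{eq:w} holds.

\emph{Step 2: the marginal.} To obtain \eqref{eq:room} it suffices to show that
\begin{equation}\label{eq:mass}
P\big(0\in\T,\ \lfloor\varphi(0)\rfloor=j\big)\le\tfrac12s(j)j^{-\alpha-1}\qquad\text{for all }j\ge1.
\end{equation}
Fix $g$ and a number $f\le g$, and let $\lambda=2^{f/\alpha}$. Since $\alpha\ge d-1$, we have $\lambda\le R_g\le\ell_g$. The equation $\lfloor\lambda(1-\eta r/\ell_g)\rfloor=j$ has at most $2\ell_g/(\eta\lambda)$ solutions $r\in\{1,\dots,\ell_g\}$. It has none unless $j<\lambda<4j$, that is, unless $n<f<n+2\alpha$, where $n=\alpha\log_2j$. By \eqref{eq:dens}, the probability that $g(0)=g$ and $r(0)$ is a solution is at most $C2^{-g}/j$. Given $\zeta$, the scale $h$ is active at $0$ with probability at most $\kappa\varepsilon_h$. Summing over the possible values of $\Lambda(0)$, we bound the left side of \eqref{eq:mass} by
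\[
\frac Cj\sum_{g>2n}2^{-g}+\frac{C\kappa}j\sum_{g,h:\ n<f_h(g)<n+2\alpha}2^{-g}\varepsilon_h.
\]
The first term is at most $Cj^{-2\alpha-1}$. In the second, fix $i=g-h\in\Z$. At most $2\alpha+1$ values of $h$ contribute, and they satisfy
\[
g\ge f_h(g)+|i|/2>n+|i|/2,\qquad|h-n|\le3|i|/2+2\alpha.
\]
Hence $2^{-g}\le j^{-\alpha}2^{-|i|/2}$, and $\varepsilon_h\le Cs(j)2^{|i|/4}$ by \eqref{eq:potter}. Summing over $i$, we get
\[
P\big(0\in\T,\ \lfloor\varphi(0)\rfloor=j\big)\le Cj^{-2\alpha-1}+C\kappa s(j)j^{-\alpha-1},
\]
where $C$ depends on neither $\kappa$ nor $g_0$. Choose $\kappa$ with $C\kappa\le1/4$. Since $j^\alpha s(j)\to\infty$, the first term is at most $\frac14s(j)j^{-\alpha-1}$ for all $j$ above some $j_0$. For $g_0$ large, all heights exceed $j_0+1$. This proves \eqref{eq:mass}.

\emph{Step 3: the rate of escape.} Condition on $\zeta$, take $c$ from Lemma \ref{lem:clear}, and fix $x\in\T$. The events that $h$ is active at $x$, for $h>g(x)$, are independent and have probabilities $\kappa\varepsilon_h$. By the second Borel--Cantelli lemma, a.s.\ infinitely many $h$ are both $c$-clear and active at $x$.

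Fix such an environment. For each of these $h$, let $y_h$ be the first ancestor of $x$ of generation at least $h$, and let $\tau(h)$ be its hitting time for $Y^x$. Then $|y_h|>cR_h$. The ancestral line has at most $\ell_g\le2dR_g$ vertices of generation $g$. Moreover, for $g<h$,
\[
2^{f_h(g)/\alpha}=R_h^{2-p}(R_g/R_h)^{3(2-p)/2}.
\]
By \eqref{eq:time} and \eqref{eq:inherit}, the quenched mean of $\tau(h)$ is therefore at most
\[
C\sum_{g<h}\Big(R_g+R_g^2\,2^{-f_h(g)/\alpha}\Big)\le CR_h+CR_h^p\sum_{g<h}\Big(\frac{R_g}{R_h}\Big)^{(3p-2)/2}\le CR_h^p.
\]
By Fatou's lemma, $\liminf\tau(h)/R_h^p<\infty$ a.s.\ along these $h$. Since $|Y^x_{\tau(h)}|>cR_h$ and $\tau(h)\to\infty$, we obtain $\limsup_n|Y_n^x|/n^{1/p}>0$. By Proposition \ref{prop:follow}, the same holds $\P$-a.s.\ for $X$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBT} M.~Barlow, K.~Burdzy and \'A.~Tim\'ar. Comparison of quenched and annealed invariance principles for random conductance model. \emph{Probab. Theory Related Fields} 164 (2016), 741--770. arXiv:1304.3498.
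\bibitem{BeSc} P.~Bella and M.~Sch\"affner. Quenched invariance principle for random walks among random degenerate conductances. \emph{Ann. Probab.} 48 (2020), 296--316.
\bibitem{BS} N.~Berger and M.~Salvi. On the speed of random walks among random conductances. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10 (2013), 1063--1083. arXiv:1205.5449.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Biskup} M.~Biskup. Recent progress on the random conductance model. \emph{Probab. Surv.} 8 (2011), 294--373.
\bibitem{BD} D.~Boivin and Y.~Derriennic. The ergodic theorem for additive cocycles of $\Z^d$ or $\mathbb R^d$. \emph{Ergodic Theory Dynam. Systems} 11 (1991), 19--39.
\bibitem{BZZ} M.~Bramson, O.~Zeitouni and M.~P.~W.~Zerner. Shortest spanning trees and a counterexample for random walks in random environments. \emph{Ann. Probab.} 34 (2006), 821--856.
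\bibitem{Carne} T.~K.~Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} 109 (1985), 399--405.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{Var} N.~Th.~Varopoulos. Long range estimates for Markov chains. \emph{Bull. Sci. Math.} 109 (1985), 225--252.
\bibitem{Virag} B.~Vir\'ag. Fast graphs for the random walker. \emph{Probab. Theory Related Fields} 124 (2002), 50--72. arXiv:math/0102200.
\end{thebibliography}
\end{document}
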